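\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{On homological mirrors of hyperk\"ahler manifolds}
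\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirror symmetry is expected to reflect the Hodge diamond and to preserve the
class of hyperk\"ahler manifolds. Neither property is visible in an equivalence
between a Fukaya category and a derived category. We work with three standard
cohomological consequences of such an equivalence, one of which expresses that
points correspond to Lagrangians. From these we deduce that one side of a mirror
pair is holomorphic symplectic if and only if the other side is, and that the two
then have the same Hodge numbers and cohomology algebras. No assumption on the
dimension, the holonomy, or the deformation type is made. As an application, the
reflection of the Hodge diamond follows for all mirror pairs of dimension four.
\end{abstract}

\maketitle

We call a compact K\"ahler manifold, or a smooth projective variety,
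\emph{holomorphic symplectic} if it carries a nowhere degenerate holomorphic
two-form. By Yau's theorem, the compact K\"ahler manifolds of this kind are
exactly those with a hyperk\"ahler metric. Such a manifold is \emph{irreducible}
if it is simply connected with $h^{2,0}=1$. By a \emph{strict Calabi--Yau
manifold} we mean a simply connected projective manifold of dimension $d\geq3$
with trivial canonical bundle and $h^{p,0}=0$ for $0<p<d$.

These two classes and the complex tori generate everything, in the following
sense (see \cite{beauville:JDG} and \cite[Sect.\ 3]{beauville:remarks}).

\begin{theorem}[Beauville, Bogomolov]\label{thm:BB}
A compact K\"ahler manifold with trivial canonical bundle is the quotient of a
product $T\times Y_1\times\cdots\times Y_r$ by a free action of a finite group
$G$. Here $T$ is a complex torus, and each $Y_j$ is irreducible holomorphic
symplectic or strict Calabi--Yau. The group $G$ acts separately on $T$ and on
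$\prod Y_j$, and it permutes the factors $Y_j$.
\end{theorem}

Let $M$ be a compact K\"ahler manifold of dimension $d$ with trivial canonical
bundle and K\"ahler class $\omega$. Kontsevich's homological mirror conjecture
\cite{kontsevich} predicts in many cases an equivalence
\begin{equation}\label{eq:HMS}
  \mathcal D^\pi\cF(M,\omega)\cong\Db(X)
\end{equation}
between the split-closed derived Fukaya category of $M$ and the derived category
of a smooth projective variety $X$ with trivial canonical bundle over the Novikov
field $\KK$. The conjecture is meant to explain the older manifestations of mirror
symmetry, which leads to:

\begin{question}\label{qu:main}
Suppose that $M$ and $X$ are homologically mirror.
\begin{enumerate}
\item Is $X$ (irreducible) holomorphic symplectic if and only if $M$ is?
\item Is $h^{p,q}(M)=h^{d-p,q}(X)$ for all $p$ and $q$?
\end{enumerate}
\end{question}

The difficulty is that the left hand side of \eqref{eq:HMS} does not involve the
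complex structure of $M$, while the right hand side does not single out the
bigrading of $\bigoplus H^q(X,\W^p\cT_X)$. A comparison of Hochschild
cohomologies gives only the sums of the numbers in (2) over $p+q=k$. This answers
(2) for $d\leq3$, and no further.

Fukaya categories of compact manifolds have been constructed in several settings.
In order not to depend on any of them, we isolate what is needed from
\eqref{eq:HMS}.

\begin{definition}\label{def:mirror}
With $M$, $\omega$, and $X$ as above, we call $(M,X)$ a \emph{mirror pair} if
there is an isomorphism of graded $\KK$-algebras
\begin{equation}\tag{M1}
  \varphi\colon\HT^*(X):=\bigoplus_{p+q=*}H^q(X,\W^p\cT_X)
  \stackrel\sim\longrightarrow\QH^*(M)
\end{equation}
onto the quantum cohomology of $M$ such that
\begin{enumerate}
\item[(M2)] the line $\varphi(H^d(X,\cO_X))$ is spanned by a class in
$H^d(M,\RR)$, and
\item[(M3)] the class $\omega$ lies in $\varphi(H^1(X,\cT_X))$.
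\end{enumerate}
\end{definition}

Conditions (M1) and (M3) follow from \eqref{eq:HMS} whenever the Fukaya category
has the properties listed by Ganatra, Perutz, and Sheridan in \cite{GPS}. So does
(M2), provided that a point of $X$ corresponds to a Lagrangian brane or to a
complex of such, as in the picture of Strominger, Yau, and Zaslow \cite{SYZ}. We
recall this in Section \ref{sec:HMS}. All our theorems are statements about
Definition \ref{def:mirror}, and their proofs use no Floer theory. They apply to
\eqref{eq:HMS} subject to the two provisos just made.

For mirror pairs, the first half of Question \ref{qu:main} has a complete answer.

\begin{theorem}\label{thm:main}
Let $(M,X)$ be a mirror pair of dimension $d$. Then $M$ is holomorphic symplectic
if and only if $X$ is. In this case:
\begin{enumerate}
\item One has $h^{p,q}(M)=h^{d-p,q}(X)=h^{p,q}(X)$ for all $p$ and $q$.
\item The graded algebras $H^*(M,\KK)$ and $\bigoplus H^q(X,\Omega_X^p)$ are
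isomorphic.
\item The manifold $M$ is a product of irreducible holomorphic symplectic
manifolds if and only if $X$ is. The factors can then be matched in such a way
that dimensions and second Betti numbers agree. In particular, $M$ is irreducible
if and only if $X$ is.
\end{enumerate}
\end{theorem}

This also settles the second half in the first dimension in which it is not
formal.

\begin{theorem}\label{thm:four}
Every mirror pair of dimension $d\leq4$ satisfies $h^{p,q}(M)=h^{d-p,q}(X)$.
\end{theorem}

We do not answer Question \ref{qu:main}\,(2) for manifolds of dimension $d\geq5$
that are not holomorphic symplectic. Nor do we show that the two sides in Theorem
\ref{thm:main} are deformation equivalent.

\medskip

Let us mention the closest earlier results. Verbitsky \cite{verbitsky:mirror}
showed that a generic hyperk\"ahler manifold is a Hodge-theoretic mirror of
itself, which leaves open whether it can have mirrors of another kind. In
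\cite{GPS} an isomorphism of variations of Hodge structure is deduced from
\eqref{eq:HMS}. It does not see the Hodge decomposition of $M$.

For an equivalence between two derived categories, Huybrechts and
Nieper-Wi\ss kirchen \cite{HNW} proved that being irreducible holomorphic
symplectic is preserved. The Hodge structures of derived equivalent symplectic
varieties have been studied by Taelman \cite{taelman}, Leijnse \cite{leijnse},
and Abuaf \cite{abuaf}. In that setting the equivalence respects the rational
structure on all of cohomology, whereas here only one real line is at our
disposal, and the product on one side has quantum corrections. The device of
playing the Hodge--Riemann relations against the class of a point, which enters
Propositions \ref{prop:compact} and \ref{prop:criterion}, is due to
\cite[Sect.\ 4]{HNW}.

\section{Hochschild cohomology and mirror pairs}

Nothing in this section is new. We fix notation, explain Definition
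\ref{def:mirror}, and describe the algebra $\HT^*(X)$.

\subsection{Coefficients}
Let $\KK$ be the field of series $\sum_{i\geq0}c_iz^{\lambda_i}$ with
$c_i\in\CC$ and real exponents $\lambda_i\to\infty$. The series with
$\lambda_i\geq0$ form a valuation ring $R$ with residue field $\CC$. We refer to
the passage from $R$ to $\CC$ as \emph{reduction}.

The field $\KK$ is algebraically closed and has the cardinality of $\CC$, so the
two are abstractly isomorphic. We use such an isomorphism to apply results on
complex projective manifolds to $X$. It is unrelated to the inclusion
$\CC\subset\KK$, which is the one used for the cohomology of $M$.

As $c_1(M)=0$, the small quantum cohomology $\QH^*(M)$ is a graded algebra with
underlying space $H^*(M,\KK)$. All we need to know about it is the following.
\begin{itemize}
\item The submodule $H^*(M,R)$ is a subring, and its reduction is $H^*(M,\CC)$
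with the cup product.
\item If $M$ is holomorphic symplectic, the quantum product is the cup product.
\end{itemize}
For the second point, note that the sphere of K\"ahler forms of a hyperk\"ahler
metric connects $\omega$ to $-\omega$. No curve class has positive area for both,
so all Gromov--Witten invariants in non-zero classes vanish by deformation
invariance.

\subsection{From an equivalence to a mirror pair}\label{sec:HMS}
The properties of $\cF=\cF(M,\omega)$ alluded to in the introduction (see
\cite{GPS} and also \cite{ganatra}) give the following in the presence of
\eqref{eq:HMS}.
\begin{itemize}
\item The closed--open map $\mathcal{CO}\colon\QH^*(M)\to\HH^*(\cF)$ is an
isomorphism of graded algebras. It sends $\omega$ to the Kodaira--Spencer class
of the derivation $z\partial_z$ of $\KK$.
\item The open--closed map $\mathcal{OC}\colon\HH_*(\cF)\to\QH^{d-*}(M)$ is an
isomorphism of $\QH^*(M)$-modules. It sends the Chern character of a Lagrangian
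brane to an integer multiple of its fundamental class.
\end{itemize}
On the other side, the Hochschild--Kostant--Rosenberg map, corrected by the
square root of the Todd class, is an algebra isomorphism
$\HH^*(X)\cong\HT^*(X)$ by \cite{CVdB}. Together with $\mathcal{CO}$ it defines
$\varphi$. The Kodaira--Spencer class of $X$ lies in $H^1(X,\cT_X)$, whence (M3).

By \cite[Cor.\ 2.5]{HNW}, the corresponding isomorphism
$\HH_*(X)\cong\bigoplus H^q(X,\Omega_X^p)$ turns the action of $\HH^*(X)$ into
contraction. Therefore the Chern character of a point $x\in X$ is
$\delta\cap\mathrm{vol}$, where $\mathrm{vol}\in\HH_d(X)$ is a volume form and
$\delta$ generates $H^d(X,\cO_X)$. We obtain
\[
  \mathcal{OC}(\ch\cO_x)=\varphi(\delta)\cdot\mathcal{OC}(\mathrm{vol}),
  \qquad 0\neq\mathcal{OC}(\mathrm{vol})\in\QH^0(M)=\KK.
\]
So (M2) holds as soon as a non-zero multiple of $[\cO_x]$ is a linear combination
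of Lagrangian branes in the Grothendieck group.

From now on we identify the two algebras in (M1). We write $\int$ for
integration over $M$ and set
\[
  f(a):=\int a^d\qquad\text{for }a\in\HT^2(X)=\QH^2(M).
\]

\subsection{Polyvector fields}\label{sec:HT}
Write $X=(T\times Y_1\times\cdots\times Y_r)/G$ as in Theorem \ref{thm:BB}. Put
$Y_0:=T$ and $d_j:=\dim Y_j$, and let
\[
  V:=H^0(T,\cT_T),\qquad V':=H^1(T,\cO_T),\qquad U:=V\oplus V'.
\]
The representation $V'$ of $G$ is the conjugate dual of $V$. As $G$ is finite,
this gives $V'\cong V$. By the K\"unneth formula,
\begin{equation}\label{eq:kuenneth}
  \HT^*(X)=\Bigl(\W^*U\otimes\bigotimes_{j\geq1}\HT^*(Y_j)\Bigr)^G.
\end{equation}
Since $\HT^1(Y_j)=0$ for $j\geq1$, every $a\in\HT^2(X)$ is a sum of components
$a_j\in\HT^2(Y_j)$, $0\leq j\leq r$. If the top degree parts $\HT^{2d_j}(Y_j)$
are suitably identified with $\KK$, then
\begin{equation}\label{eq:factor}
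  f(a)=\prod_{j\geq0}f_j(a_j),\qquad\text{where }f_j(a_j):=a_j^{d_j}.
\end{equation}

Let $Y$ be irreducible holomorphic symplectic of dimension $2m$. Its symplectic
form identifies $\HT^*(Y)$ with the cohomology algebra of $Y$. This makes two
classical results available.
\begin{enumerate}
\item[(F)] Up to a constant, the polynomial $a\mapsto a^{2m}$ on $\HT^2(Y)$ is
the $m$-th power of a non-degenerate quadratic form $Q$ \cite{fujiki}.
\item[(V)] The standard action of $\mathfrak{so}(\HT^2(Y),Q)$ on $\HT^2(Y)$
extends to an action on $\HT^*(Y)$ by derivations of degree zero
\cite{LL,verbitsky:coh}. The extension is defined by means of the graded algebra
alone, so it is equivariant for all automorphisms of this algebra.
\end{enumerate}

\section{Using the twistor sphere}\label{sec:forward}

Throughout this section, $(M,X)$ is a mirror pair with $M$ holomorphic symplectic
of dimension $d=2n$. Condition (M3) will not be needed. We produce a
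non-degenerate bivector field on $X$ in two steps. On the flat factor it comes
from the quaternionic structure of $M$. If it were missing on one of the other
factors, we could rescale the class of a point without moving any class of degree
two. On $M$ this is impossible.

\subsection{Automorphisms that are trivial in degree two}
Fix a hyperk\"ahler metric on $M$, with K\"ahler forms $\omega_I$, $\omega_J$,
$\omega_K$ and holomorphic symplectic form $\sigma=\omega_J+i\omega_K$.

\begin{proposition}\label{prop:compact}
Let $\gamma$ be an automorphism of the graded $\KK$-algebra $H^*(M,\KK)$ that is
the identity on $H^2(M,\KK)$. If $\gamma(\delta)=\lambda\delta$ for some
$\lambda\in\KK$ and some non-zero $\delta\in H^d(M,\RR)$, then $\lambda=\pm1$.
\end{proposition}

\begin{proof}
The automorphism $\gamma$ commutes with the degree operator and with the
Lefschetz operators $L_I$, $L_J$, $L_K$. An $\mathfrak{sl}_2$-triple is
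determined by its semisimple and its raising element, so $\gamma$ also commutes
with the dual operators $\Lambda_I$, $\Lambda_J$, $\Lambda_K$. By
\cite{verbitsky:so5}, the commutator $[L_J,\Lambda_K]$ acts on $H^{p,q}(M)$ as a
fixed non-zero multiple of $p-q$. Hence $\gamma$ preserves the Hodge and the
Lefschetz decompositions, both tensored with $\KK$. Weil's formula for the Hodge
star operator now shows that $\gamma$ commutes with $*$.

Moreover, $\gamma$ fixes $\omega_I^d$ and hence preserves $\int$. It follows that
$\gamma$ is an isometry of the $\KK$-bilinear form
$\langle a,b\rangle=\int a\cdot{*b}$. On real classes this is the $L^2$-product
of harmonic forms. So $\langle\delta,\delta\rangle>0$, and $\lambda^2=1$.
\end{proof}

\subsection{The twistor conic}
Let $P\subset H^2(M,\KK)=\HT^2(X)$ be the span of $\omega_I$, $\omega_J$,
$\omega_K$, with the quadratic form $Q_P$ for which this basis is orthonormal.
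All three forms are parallel. Linear algebra on a tangent space therefore shows
that $f|_P$ is a non-zero multiple of $Q_P^n$, and that $u^{n+1}=0$ for every
isotropic $u\in P$. The class $\sigma$ is isotropic.

\begin{lemma}\label{lem:conic}
Each $d_j$ is even, say $d_j=2n_j$, and the polynomial $u\mapsto f_j(u_j)$ on $P$
is a non-zero multiple of $Q_P^{n_j}$. For every non-zero isotropic $u\in P$ one
has
\[
  u_j^{n_j}\neq0\qquad\text{and}\qquad u_j^{n_j+1}=0.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:factor}, as $Q_P$ is irreducible.
Choose an isotropic $u'\in P$ that is not proportional to $u$. Then $Q_P(u+tu')$
is a non-zero multiple of $t$, so $f_j(u_j+tu_j')$ is a non-zero multiple of
$t^{n_j}$. This forces $u_j^{n_j}\neq0$.

Let $k_j\geq n_j$ be maximal with $u_j^{k_j}\neq0$. The power of $u$ with
exponent $\sum k_j$ is a positive multiple of $\bigotimes u_j^{k_j}$ and thus
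non-zero. Hence $\sum k_j\leq n=\sum n_j$, i.e.\ $k_j=n_j$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:flat}
There is a $G$-equivariant linear automorphism $\gamma_0$ of $U$ such that
$\theta_0:=\gamma_0(\sigma_0)$ is a non-degenerate element of $\W^2V$.
\end{lemma}

\begin{proof}
Let $u\in P$ be non-zero and isotropic. By Lemma \ref{lem:conic}, the invariant
bivector $u_0\in\W^2U$ has rank $2n_0=\dim V$. It is therefore a non-degenerate
element of $\W^2U_u$ for a unique subspace $U_u\subset U$ of dimension $\dim V$,
and this subspace is $G$-stable.

If $u$ and $u'$ are isotropic and not proportional, then $f_0(u_0+u_0')\neq0$. So
$u_0+u_0'$ is non-degenerate on $U$, which implies $U=U_u\oplus U_{u'}$. A third
point $u''$ of the conic gives isomorphisms $U_u\cong U/U_{u''}\cong U_{u'}$ of
representations. Since $U\cong V\oplus V$, a comparison of characters yields
$U_u\cong V$ and $U_{u'}\cong V'$. Take $u=\sigma$, and let $\gamma_0$ be the
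direct sum of these two isomorphisms.
\end{proof}

\begin{proposition}\label{prop:forward}
The variety $X$ is holomorphic symplectic.
\end{proposition}

\begin{proof}
Let $J$ be the set of those $j\geq1$ for which every
$\theta\in H^0(X,\W^2\cT_X)$ has component $\theta_j=0$. This set is stable under
$G$, and the representation
\[
  \bigoplus_{j\in J}H^0(Y_j,\W^2\cT_{Y_j})
\]
has no invariants. It is dual to $\bigoplus_{j\in J}H^0(Y_j,\Omega^2_{Y_j})$,
whose conjugate is $\bigoplus_{j\in J}H^2(Y_j,\cO_{Y_j})$. (A strict Calabi--Yau
factor contributes to none of the three spaces.) So the last representation has
no invariants either.

For $t\in\KK^*$, let $\gamma_t$ act by $t^{q-p}$ on $H^q(Y_j,\W^p\cT_{Y_j})$ for
$j\in J$, and trivially on the remaining tensor factors in \eqref{eq:kuenneth}.
This is an algebra automorphism commuting with $G$, so it acts on $\HT^*(X)$. By
the first paragraph, the components $a_j$, $j\in J$, of any $a\in\HT^2(X)$ lie in
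$H^1(Y_j,\cT_{Y_j})$. Thus $\gamma_t$ is the identity on $\HT^2(X)$.

On the line $H^d(X,\cO_X)$ it acts by $t^e$, where $e=\sum_{j\in J}d_j$. By (M2)
and Proposition \ref{prop:compact}, we have $t^e=\pm1$ for all $t$. So $e=0$, and
$J$ is empty.

Consequently, all $Y_j$ with $j\geq1$ are irreducible holomorphic symplectic, and
there is a $G$-invariant bivector field $\theta_1+\cdots+\theta_r$ with all
$\theta_j\neq0$. Add the invariant bivector $\theta_0$ of Lemma \ref{lem:flat}.
The sum $\theta$ is nowhere degenerate, and its inverse is a symplectic form on
$X$.
\end{proof}

\subsection{Hodge numbers}
The isomorphism $\varphi$ need not respect the bigradings. It can, however, be
corrected so that it matches $\theta$ with $\sigma$, and this is enough.

\begin{lemma}\label{lem:conjugate}
There is an automorphism of the graded algebra $\HT^*(X)$ that maps $\sigma$ to
$\theta$.
\end{lemma}

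\begin{proof}
Fix $j\geq1$, with stabiliser $G_j\subset G$, and let $Q$ be the quadratic form
on $\HT^2(Y_j)$ provided by (F). The components $u_j$ of the classes $u\in P$ lie
in $E:=\HT^2(Y_j)^{G_j}$. By Lemma \ref{lem:conic}, the form $u\mapsto Q(u_j)$ is
a non-zero multiple of $Q_P$. Hence $\dim E\geq3$ and $Q|_E\neq0$. As $G_j$
preserves $Q$ up to scalars, it follows that it preserves $Q$ itself. In
particular, $Q|_E$ is non-degenerate.

By (V), the group $\mathrm{Spin}(E)$ acts on $\HT^*(Y_j)$ by algebra
automorphisms that commute with $G_j$. It is transitive on the non-zero isotropic
vectors of $E$. Both $\sigma_j$ and $\theta_j$ are such vectors, for they are
non-zero and their $(n_j+1)$-st powers vanish. So there is a $G_j$-equivariant
automorphism $\gamma_j$ of $\HT^*(Y_j)$ with $\gamma_j(\sigma_j)=\theta_j$.

Make this choice for one index in each $G$-orbit, and transport it to the other
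indices by $G$. Then $\W^*\gamma_0\otimes\bigotimes_{j\geq1}\gamma_j$ commutes
with $G$ and has the required property.
\end{proof}

\begin{proposition}\label{prop:hodge}
One has $h^{p,q}(M)=\dim H^q(X,\W^p\cT_X)$ for all $p$ and $q$.
\end{proposition}

\begin{proof}
Regard $H^*(M,\KK)$ as a graded $\KK[x]$-module, with $x$ acting by $\sigma$. The
maps $\sigma^{n-p}\colon\Omega_M^p\to\Omega_M^{2n-p}$ are isomorphisms for
$p\leq n$. By the resulting primitive decomposition, the number of cyclic summands
of length $n-p+1$ with generator in degree $p+q$ is
\[
  h^{p,q}(M)-h^{p-2,q}(M),\qquad 0\leq p\leq n.
\]
Together with $h^{p,q}=h^{2n-p,q}$, this recovers the Hodge numbers of $M$ from
the graded module. The same formulas recover the numbers
$\dim H^q(X,\W^p\cT_X)$ from $\HT^*(X)$, with $x$ acting by $\theta$. The two
graded modules are isomorphic by Lemma \ref{lem:conjugate}.
\end{proof}

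\section{Using the classical limit}\label{sec:converse}

We turn to the converse. If $X$ is holomorphic symplectic of dimension $2n$, then
$H^{2n}(X,\cO_X)$ is spanned by the $n$-th power of a class of degree two. We
first show that a relation of this shape in the ordinary cohomology of $M$ forces
$M$ to be holomorphic symplectic. It then remains to get rid of the quantum
corrections, which are not yet known to vanish.

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
Let $M$ be a compact K\"ahler manifold of dimension $2n$ with trivial canonical
bundle and K\"ahler class $\omega$. Suppose that $\pi\in H^2(M,\CC)$ satisfies,
for the cup product,
\[
  \pi^{n+1}=0,\qquad\pi^n\omega=0,\qquad
  0\neq\pi^n\in\CC\cdot\delta\quad\text{for some }\delta\in H^{2n}(M,\RR).
\]
Then the $(2,0)$-part of $\pi$ is a holomorphic symplectic form.
\end{proposition}

\begin{proof}
Hypotheses and conclusion are insensitive to finite \'etale covers. So we may
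assume that $M=\prod M_j$ is a product as in Theorem \ref{thm:BB}, with factors
of dimension $e_j>0$. Then $\pi=\sum\pi_j$ and $\omega=\sum\omega_j$, where
$\omega_j$ is a K\"ahler class on $M_j$.

Let $k_j$ be maximal with $\beta_j:=\pi_j^{k_j}\neq0$. The conditions
$\pi^n\neq0=\pi^{n+1}$ say that $\sum k_j=n$, and then $\pi^n$ is a multiple of
$\bigotimes\beta_j$. The line spanned by this tensor is stable under conjugation,
and hence so is each line $\CC\beta_j$. The summands of $\pi^n\sum\omega_j$ lie
in different K\"unneth components, so $\beta_j\omega_j=0$ for all $j$. The hard
Lefschetz theorem gives $2k_j\geq e_j$. Summing over $j$, we see that equality
holds. Thus $\beta_j$ is a primitive class of middle degree, real up to a scalar,
and $\beta_j^2=0$.

Suppose that $\pi_j^{2,0}=0$. Then $\beta_j$ has only components of type $(p,q)$
with $p\leq k_j$. Being real up to a scalar, it is of type $(k_j,k_j)$. The
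Hodge--Riemann relations give $\beta_j^2\neq0$, a contradiction. Hence no $M_j$
is a strict Calabi--Yau manifold, and $\pi_j^{2,0}$ is a symplectic form on each
irreducible holomorphic symplectic factor.

Finally, let $M_j$ be the torus, and represent classes by constant forms. The
two-form $\pi_j$ has rank $2k_j=e_j$, so $\beta_j$ is decomposable. Up to a scalar
it is $\xi_1\wedge\cdots\wedge\xi_{e_j}$ with real one-forms $\xi_i$. Their common
kernel $L$ is Lagrangian, because $\beta_j\wedge\omega_j=0$. In particular, the
tangent space is $L\oplus iL$, which means that the forms $\xi_i^{1,0}$ are
linearly independent. So the $(e_j,0)$-part $(\pi_j^{2,0})^{k_j}$ of $\beta_j$
does not vanish.
\end{proof}

\subsection{An integral root of the class of a point}
Let $(M,X)$ be a mirror pair with $X$ holomorphic symplectic of dimension $d=2n$.
All products are now taken in $\HT^*(X)=\QH^*(M)$. The element $f(\omega)$ is a
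unit of $R$, as its reduction is a positive number. Choose a generator $\delta$
of $H^{2n}(X,\cO_X)$ and set
\[
  g(a):=\int\delta a^n\qquad\text{for }a\in\HT^2(X).
\]
The class $\delta$ annihilates $H^q(X,\W^p\cT_X)$ for $q>0$. So $g(a)$ depends
only on the component of $a$ in $H^0(X,\W^2\cT_X)$, and it is non-zero precisely
when this component is non-degenerate.

Many classes in $H^2(X,\cO_X)$ have a non-zero $n$-th power, but that power may
reduce to zero. The next lemma provides a class for which this can be excluded.

\begin{lemma}\label{lem:root}
Let $b\in\HT^2(X)$ with $g(b)\neq0$. Then there exists $\pi\in H^2(X,\cO_X)$ such
that
\begin{align}
  2n(2n-1)\int\pi\,a\,\omega^{2n-2}
    &=f(\omega)\,\frac{\partial_ag(b)}{g(b)}\qquad\text{for all }a\in\HT^2(X),
    \label{eq:first}\\
  \binom{2n}{n}\int\pi^nb^n&=f(\omega).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:HT}. As $X$ is holomorphic symplectic,
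there are no strict Calabi--Yau factors, and $d_j=2n_j$ for all $j$. Let $\theta$
be the bivector component of $b$. Every $\theta_j$ is non-degenerate. By (M3) and
\eqref{eq:factor}, we have $\omega_j\in H^1(Y_j,\cT_{Y_j})$ and
$f_j(\omega_j)\neq0$. We define $\pi=\sum\pi_j$ factor by factor.

\smallskip\noindent
{\bf The irreducible factors.} Let $j\geq1$, and let $Q$ be as in (F). The
automorphisms $t^{q-p}$ of $\HT^*(Y_j)$ preserve $f_j$, and hence $Q$. So the
lines $H^0(\W^2\cT_{Y_j})$ and $H^2(\cO_{Y_j})$ are isotropic, dual to each
other, and orthogonal to $H^1(\cT_{Y_j})$. Let $\pi_j\in H^2(\cO_{Y_j})$ be the
unique class with $Q(\theta_j+\pi_j)=Q(\omega_j)$. For a bivector field
$a_j=s_j\theta_j$ we get
\begin{equation}\label{eq:irr}
  f_j(\omega_j+a_j+t\pi_j)=f_j(\omega_j)\,(1+ts_j)^{n_j}.
\end{equation}

\smallskip\noindent
{\bf The flat factor.} Write the elements of $\W^2(V\oplus V')$ as skew-symmetric
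block matrices. Then $f_0$ is a multiple of the Pfaffian, and
$\omega_0\in V\otimes V'$ is given by an invertible matrix $w$. Put
$\pi_0:=w^{\mathsf T}\theta_0^{-1}w\in\W^2V'$. For $a_0\in\W^2V$ one has
\[
  \det\begin{pmatrix}a_0&w\\-w^{\mathsf T}&t\pi_0\end{pmatrix}
  =\det(w)^2\det(1+ta_0\theta_0^{-1}),
\]
and therefore
\begin{equation}\label{eq:flat}
  f_0(\omega_0+a_0+t\pi_0)^2=f_0(\omega_0)^2\det(1+ta_0\theta_0^{-1}).
\end{equation}

\smallskip
The classes $\pi_j$ depend only on $\omega$ and $\theta$, and not on the scaling
of $Q$ or on the bases. Hence $\pi$ is $G$-invariant, i.e.\ it lies in
$H^2(X,\cO_X)$.

For $a\in H^1(X,\cT_X)\oplus H^2(X,\cO_X)$, both sides of \eqref{eq:first}
vanish. Let $a$ be a bivector field, with components $a_0$ and $s_j\theta_j$. The
left hand side of \eqref{eq:first} is the value of
$\partial_s\partial_tf(\omega+sa+t\pi)$ at $s=t=0$. By \eqref{eq:factor},
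\eqref{eq:irr}, and \eqref{eq:flat}, it equals
\[
  f(\omega)\Bigl(\tfrac12\tr(a_0\theta_0^{-1})+\sum_{j\geq1}n_js_j\Bigr).
\]
This agrees with the right hand side, since $g(a)$ is a constant multiple of
$\Pf(a_0)\prod_{j\geq1}s_j^{n_j}$.

The same three equations give $f(\omega+\theta+t\pi)=f(\omega)(1+t)^n$. Now
compare the coefficients of $t^n$. As $\pi^n\in H^{2n}(X,\cO_X)$, we have
$\pi^n(\omega+\theta)^n=\pi^n\theta^n=\pi^nb^n$, and \eqref{eq:second} follows.
\end{proof}

\begin{proposition}\label{prop:converse}
The manifold $M$ is holomorphic symplectic.
\end{proposition}

\begin{proof}
View $g\neq0$ as a polynomial in the coordinates given by a basis of
$H^2(M,\CC)$. After rescaling $\delta$, its coefficients lie in $R$ and one of
them is a unit. We can then find $b\in H^2(M,\CC)$ such that $g(b)$ is a unit.
Let $\pi$ be the class attached to $b$ by Lemma \ref{lem:root}.

The bilinear form $\int aa'\omega^{2n-2}$ on $H^2(M,R)$ is unimodular, for its
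reduction is non-degenerate by the hard Lefschetz theorem. The right hand side of
\eqref{eq:first} lies in $R$ for all $a\in H^2(M,R)$. Hence $\pi\in H^2(M,R)$.
Let $\pi_{\mathrm{cl}}\in H^2(M,\CC)$ be its reduction.

Reducing \eqref{eq:second} shows that $\pi_{\mathrm{cl}}^n\neq0$ for the cup
product. By (M2), the class $\pi^n$ is a multiple of a class in $H^{2n}(M,\RR)$,
and so the same is true of its reduction $\pi_{\mathrm{cl}}^n$. Finally,
$\pi^{n+1}$ and $\pi^n\omega$ lie in cohomology groups of $X$ of degree greater
than $2n$. They vanish, and so do their reductions. Proposition
\ref{prop:criterion} applies to $\pi_{\mathrm{cl}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence is given by Propositions \ref{prop:forward} and
\ref{prop:converse}. Suppose that both sides are holomorphic symplectic. Then
$\W^p\cT_X\cong\Omega_X^{d-p}$ by the volume form and
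$\W^*\cT_X\cong\Omega_X^*$ by the symplectic form. Hence (1) follows from
Proposition \ref{prop:hodge}, and (2) follows from (M1) and the absence of
quantum corrections.

By (1) we have $\chi(\cO_M)=\chi(\cO_X)$. So Lemma \ref{lem:simply} in the
appendix gives the first assertion of (3). If $M$ and $X$ are products of
irreducible factors, then \eqref{eq:factor} and (F) express $f$ as a product
$\prod Q_j^{n_j}$ of powers of quadratic forms in disjoint sets of variables.
Here $2n_j=\dim Y_j$, and $Q_j$ has rank $b_2(Y_j)\geq3$ and is thus irreducible.
The factors of $M$ give a second such expression, and unique factorisation
provides the matching.
\end{proof}

\section{Fourfolds}

In dimension four, the existence of any holomorphic two-form already puts us in
the situation of Theorem \ref{thm:main}. In the remaining case, Riemann--Roch
supplies the one missing equation.

\begin{proof}[Proof of Theorem \ref{thm:four}]
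Let $a^{p,q}$ stand for either $h^{p,q}(M)$ or
$\dim H^q(X,\W^p\cT_X)=h^{d-p,q}(X)$. By Hodge symmetry, Serre duality, and (M1),
both arrays satisfy
\[
  a^{p,q}=a^{q,p}=a^{d-p,d-q},\qquad a^{0,q}=a^{0,d-q},\qquad
  \sum_{p+q=k}a^{p,q}=b_k(M).
\]
For $d\leq3$ these equations have only one solution.

Let $d=4$. On a fourfold with trivial canonical bundle, the product
$H^2(\cO)\times H^2(\cO)\to H^4(\cO)$ is a non-degenerate symmetric pairing. So
such a fourfold is holomorphic symplectic as soon as $h^{2,0}\neq0$. If this
happens for $M$ or for $X$, we conclude by Theorem \ref{thm:main}.

Otherwise $a^{0,2}=0$ for both arrays. Then $b_0,\ldots,b_4$ determine in turn
\[
  a^{0,0}=a^{0,4},\qquad a^{0,1}=a^{0,3},\qquad a^{1,1},\qquad a^{1,2},
  \qquad 2a^{1,3}+a^{2,2}.
\]
Put $\chi^p:=\sum_q(-1)^qa^{p,q}$. For a fourfold with $c_1=0$, the
Riemann--Roch theorem gives $\chi(\Omega^2)=22\chi(\cO)-4\chi(\Omega^1)$, see
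\cite{LW}. Since $\chi(\Omega_X^{4-p})=\chi(\Omega_X^p)$, both arrays satisfy
$\chi^2=22\chi^0-4\chi^1$. This expresses $a^{2,2}-4a^{1,3}$ through the numbers
already found. Hence $a^{1,3}$ and $a^{2,2}$ are determined as well, and the two
arrays coincide.
\end{proof}

\begin{remark}
Counting dimensions cannot replace Theorem \ref{thm:main} in this proof. A strict
Calabi--Yau fourfold with
$(h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(7,4,7,92)$ would satisfy the Riemann--Roch
relation. Its groups $\HT^0,\ldots,\HT^4$ would have dimensions $1,0,7,8,108$,
which are the Betti numbers of a generalised Kummer fourfold. Theorem
\ref{thm:main} shows that the two could not form a mirror pair. We do not know
whether (M1) alone would exclude this.
\end{remark}

\appendix

\section{Simply connected symplectic manifolds}

The following lemma is a variant of \cite[Prop.\ A.1]{HNW}, which treats the
irreducible case. We include a proof because we need it for products.

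\begin{lemma}\label{lem:simply}
A holomorphic symplectic compact K\"ahler manifold $N$ is a product of
irreducible ones if and only if $\chi(\cO_N)\neq0$.
\end{lemma}

\begin{proof}
A product of irreducible factors of dimensions $2n_j$ has
$\chi(\cO)=\prod(n_j+1)$. Conversely, assume $\chi(\cO_N)\neq0$ and write
$N=\widehat N/G$ as in Theorem \ref{thm:BB}. Then
$\chi(\cO_{\widehat N})\neq0$, so there is no torus factor. There is no strict
Calabi--Yau factor either, as $\widehat N$ is holomorphic symplectic.

The pull-back of a symplectic form on $N$ is a sum $\sum\sigma_j$ of symplectic
forms on the factors. An element $\gamma\in G$ fixes this sum and permutes the
factors, so it permutes the $\sigma_j$. It therefore permutes the monomials
$\prod\bar\sigma_j^{k_j}$ with $0\leq k_j\leq n_j$. These form a basis of
$H^*(\widehat N,\cO_{\widehat N})$ and have even degree. So the holomorphic
Lefschetz number of $\gamma$ is the number of monomials it fixes, which is at
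least one. Hence $\gamma$ has a fixed point. As the action is free, $G$ is
trivial.
\end{proof}

\end{document}
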